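\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Dimension-free convergence to equilibrium for stepping stone diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stepping stone diffusion describes allele frequencies in a network of colonies subject to genetic drift, mutation and migration. In general it is not reversible and its stationary law is not explicit. We prove that this law satisfies a logarithmic Sobolev inequality when migration is conservative and the scaled mutation rates exceed $1/2$. The constant is explicit and depends neither on the network nor on the migration rates, and mutation may be parent dependent. For arbitrarily small mutation rates we prove exponential decay of the variance, again uniformly in the network, and a bounded mixing window from every initial state. Finally, a three-allele example shows that Stannat's Poincar\'e inequality for parent independent mutation does not extend to general mutation, even up to a constant factor.
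\end{abstract}

\maketitle

\section{Introduction and main results}

Let $V$ be a finite set of colonies and let $[K]=\{1,\dots,K\}$, $K\ge2$, be a set of allelic types. The state space is the product of simplices
\[
\cS:=\Big\{x=(x_{vi})\in[0,1]^{V\times[K]}:\ \sum_i x_{vi}=1\text{ for all }v\in V\Big\}.
\]
Colony $v$ has a size parameter $N_v>0$ and a mutation rate matrix $Q^v=(q^v_{ij})$. Its individuals are replaced by migrants from $w\ne v$ at rate $m_{vw}\ge0$. The \emph{stepping stone diffusion} \cite{KW,Shiga} has generator
\begin{equation}\label{eq:L}
L:=\sum_v\frac1{N_v}A_v+\sum_vB_v+\sum_{v\ne w}m_{vw}M_{vw},
\end{equation}
where resampling, mutation and migration are given by
\[
A_v:=\sum_{i,j}x_{vi}(\delta_{ij}-x_{vj})\partial_{vi}\partial_{vj},\qquad
B_v:=\sum_{i\ne j}x_{vi}q^v_{ij}(\partial_{vj}-\partial_{vi}),\qquad
M_{vw}:=\sum_i(x_{wi}-x_{vi})\partial_{vi}.
\]
If time is counted in generations, $N_v$ is four times the diploid effective size. A single colony gives the neutral Wright--Fisher diffusion. We write $(P_t)$ for the semigroup. The carr\'e du champ is
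\[
\Gamma(f):=\tfrac12Lf^2-fLf=\sum_v\frac{\Gamma^v(f)}{N_v},\qquad
\Gamma^v(f):=\sum_ix_{vi}(\partial_{vi}f)^2-\Big(\sum_ix_{vi}\partial_{vi}f\Big)^2 .
\]
Our estimates involve the quantities
\[
q^v_j:=\min_{i\ne j}q^v_{ij},\qquad \theta_v:=\sum_jq^v_j,\qquad
\beta_v:=\frac1{N_v}\sum_{w\neq v}(N_wm_{wv}-N_vm_{vw}),
\]
together with $\theta:=\min_v\theta_v$, $N_*:=\min_vN_v$ and $|N|:=\sum_vN_v$. Mutation is \emph{parent independent} if $q^v_{ij}=q^v_j$ for all $i\ne j$. Migration is \emph{conservative} if $\beta_v=0$ for all $v$, that is, if each colony receives as many migrants as it sends. This does not require any symmetry of the rates.

For one colony with parent independent mutation, the process is reversible with respect to a Dirichlet law. In that case its curvature was studied by Overbeck and R\"ockner \cite{OR}, and Stannat \cite{Stannat} proved the Poincar\'e inequality with constant $1/\theta$ and, for finitely many types, a logarithmic Sobolev inequality. Kraaij \cite{Kraaij} obtained related inequalities at the level of large deviations. Reversibility is lost with parent dependent mutation \cite{LSY}, and also when mutation and migration act together \cite{FSVZ}. Ergodicity is then known by duality \cite{Shiga}. The estimates of Epstein and Mazzeo \cite{EM} apply to a fixed operator with strictly inward drift, but do not track the dependence on the dimension. To our knowledge, it has remained open whether these non-reversible equilibria satisfy functional inequalities that are uniform in the number of colonies. This is the problem we address.

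\subsection*{The logarithmic Sobolev inequality}

We write $\Ent_\nu(f):=\nu(f\log f)-\nu(f)\log\nu(f)$, and $H(\mu\,|\,\nu)$ for relative entropy.

\begin{theorem}[Logarithmic Sobolev inequality]\label{thm:lsi}
Assume that
\begin{equation}\label{eq:threshold}
N_v\,q^v_{ij}\ge\tfrac12\qquad\text{for all }v\in V\text{ and }i\ne j,
\end{equation}
and that
\begin{equation}\label{eq:kappa}
\kappa:=\frac12\min_v\Big(\theta_v-\frac1{N_v}-\beta_v\Big)
\end{equation}
is positive. Then there is a unique stationary law $\nu$, and for every smooth $f$,
\begin{equation}\label{eq:lsi}
\Ent_\nu(f^2)\le\frac2\kappa\int\Gamma(f)\dd\nu .
\end{equation}
Moreover, $H(\mu P_t\,|\,\nu)\le\e^{-2\kappa t}H(\mu\,|\,\nu)$ for every initial law $\mu$ and every $t\ge0$.
\end{theorem}

Theorem \ref{thm:lsi} is proved in Section \ref{sec:lsi}.

\begin{remark}[Size of the constant]
Suppose that migration is conservative. Then $\kappa$ does not depend on the migration rates, however large they are. Condition \eqref{eq:threshold} gives $\kappa\ge\frac\theta2(1-\frac2K)$, and $\kappa>0$ also for $K=2$ if the inequalities are strict. With the same parent independent mutation in all colonies, the centred version of $\sum_vN_vx_{v1}$ is an eigenfunction with eigenvalue $-\theta$. Hence \eqref{eq:lsi} then fails for any $\kappa>\theta$.
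\end{remark}

\subsection*{Small mutation rates}

Condition \eqref{eq:threshold} is exactly the condition under which the curvature of $L$ is bounded below (Remark \ref{rem:sharp}). The next two results do not need it.

\begin{theorem}[Decay of the variance]\label{thm:var}
Assume that migration is conservative and that $\theta>0$, and put
\[
C:=2\e\Big(1+\frac1{\theta N_*}\Big).
\]
Then there is a unique stationary law $\nu$, and for all $f\in L^2(\nu)$ and $t\ge0$,
\[
\Var_\nu(P_tf)\le C\e^{-\theta t}\Var_\nu(f).
\]
\end{theorem}

Let $d_x(t)$ be the total variation distance between $\delta_xP_t$ and $\nu$, and let $t_x(\varepsilon):=\inf\{t\ge0:d_x(t)\le\varepsilon\}$.

\begin{theorem}[Cutoff]\label{thm:cutoff}
Under the assumptions of Theorem \ref{thm:var}, for every $x\in\cS$ and $\varepsilon\in(0,\frac12)$,
\begin{equation}\label{eq:window}
t_x(\varepsilon)-t_x(1-\varepsilon)\le\frac1\theta\log\frac{2C}{\varepsilon^3}.
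\end{equation}
Suppose in addition that $Q^v=Q$ for all $v$, and let $-\rho$ be the largest real part of a nonzero eigenvalue of $Q$. Then for $t\ge1/\theta$,
\begin{equation}\label{eq:order}
1-\frac{8\e^{2\rho t}}{\rho|N|}\le\sup_xd_x(t)\le2\sqrt{C\theta|N|}\,\e^{-\theta t/2}.
\end{equation}
\end{theorem}

Thus, when $\theta$ and $N_*$ stay bounded below, every sequence of networks and initial states whose mixing times diverge has a cutoff with a bounded window. For fixed $Q$, the worst-case mixing time is of order $\log|N|$ as $|N|\to\infty$. For the related noisy voter model, cutoff was proved by Cox, Peres and Steif \cite{CPS} under assumptions on the voting kernel. Theorems \ref{thm:var} and \ref{thm:cutoff} are proved in Section \ref{sec:small}.

For a reversible process, Theorem \ref{thm:var} would imply a Poincar\'e inequality with constant $2/\theta$. Our last result shows that no bound of this kind holds here.

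\begin{theorem}[No Poincar\'e constant in terms of $\theta$]\label{thm:counter}
Consider one colony with $N_v=1$, $K=3$ and
\[
Q_\varepsilon:=\begin{pmatrix}-2&1&1\\ \varepsilon&-1-\varepsilon&1\\ \varepsilon&0&-\varepsilon\end{pmatrix},\qquad 0<\varepsilon\le1 .
\]
This matrix is irreducible, has $\theta=1+\varepsilon$, and has nonzero eigenvalues $-1-\varepsilon$ and $-2-\varepsilon$. Nevertheless, the stationary laws $\nu_\varepsilon$ satisfy
\[
\lim_{\varepsilon\to0}\ \inf_f\frac{\int\Gamma(f)\dd\nu_\varepsilon}{\Var_{\nu_\varepsilon}(f)}=0,
\]
where the infimum is over smooth functions with positive variance.
\end{theorem}

\subsection*{Discussion and open problems}

The proofs of Theorems \ref{thm:lsi}--\ref{thm:cutoff} use no information on the density of $\nu$. Since $L$ does not raise the degree of a polynomial, the semigroup is computed in finite-dimensional spaces, and the degenerate boundary of $\cS$ causes no difficulty. The structural fact behind the estimates is that $\Gamma$ is dual to the Fisher metric, which is contracted by Markov kernels \cite{Cencov}.

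We do not prove a uniform logarithmic Sobolev inequality below the threshold \eqref{eq:threshold}. Theorem \ref{thm:counter} shows that a lower bound on $\theta$ is not enough. It remains open whether $\frac12$ can be replaced by any positive number, at the price of a worse constant.

\subsection*{Structure of the article}

Section \ref{sec:poly} collects the facts on polynomials that we need. Section \ref{sec:lsi} computes the curvature, Section \ref{sec:small} bounds the gradient of the semigroup by counting ancestors, and Section \ref{sec:counter} proves Theorem \ref{thm:counter}.

\section{The semigroup on polynomials}\label{sec:poly}

Let $\cP_d$ be the space of polynomial functions on $\cS$ of degree at most $d$. By \eqref{eq:L}, $L\cP_d\subset\cP_d$. This triangular structure is a standard feature of neutral models; see \cite{Corujo} for its use with arbitrary mutation in the Moran model.

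The operator $L$ satisfies the positive maximum principle, because each $A_v$ is tangent to every face of $\cS$ and the drift never points outwards. Hence $\lambda-L$ is injective on $\cP_d$ for $\lambda>0$, and therefore bijective. By the Hille--Yosida theorem \cite[Ch.~4, Thm.~2.2]{EK}, the closure of $L$ generates a Feller semigroup, and $P_t=\e^{tL}$ on $\cP_d$. In particular, $(t,x)\mapsto P_tf(x)$ is smooth up to the boundary when $f$ is a polynomial. Smooth functions are $C^2$ limits of polynomials, so they lie in the domain of the generator. For smooth $u_s(x)$ we thus have
\begin{equation}\label{eq:interp}
\frac{\mathrm d}{\mathrm ds}P_su_s=P_s(\partial_s+L)u_s .
\end{equation}
Taking $u_s=(P_{r-s}f)^2$ with $f$ a polynomial gives
\begin{equation}\label{eq:varid}
\Var_{\delta_xP_r}(f)=2\int_0^rP_{r-s}\Gamma(P_sf)(x)\dd s .
\end{equation}

A vector $z$ is \emph{tangent} if $\sum_iz_{vi}=0$ for all $v$. At an interior point $x$, the Cauchy--Schwarz inequality and its equality case give
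\begin{equation}\label{eq:dual}
\Gamma(f)(x)=\sup_{z\neq0\text{ tangent}}\frac{(\partial_zf(x))^2}{|z|_x^2},\qquad |z|_x^2:=\sum_{v,i}N_v\frac{z_{vi}^2}{x_{vi}} .
\end{equation}

\begin{lemma}[Oscillation and ergodicity]\label{lem:osc}
For smooth $f$ we have $\max f-\min f\le\pi\sqrt{|N|\,\|\Gamma(f)\|_\infty}$. If $\|\Gamma(P_tf)\|_\infty\to0$ as $t\to\infty$ for every polynomial $f$, then there is a unique stationary law $\nu$, and $\delta_xP_t\to\nu$ weakly for every $x$.
\end{lemma}

\begin{proof}
Join two interior points by moving each unit vector $(\sqrt{x_{vi}})_i$ at constant speed along a great circle, during one unit of time. Each arc has length at most $\pi/2$, so $|\dot x|_x^2\le\pi^2|N|$. The first claim follows from \eqref{eq:dual}. A stationary law $\nu$ exists by compactness, and $|P_tf(x)-\nu(f)|\le\max P_tf-\min P_tf$. This proves the second claim.
\end{proof}

\section{Curvature and entropy}\label{sec:lsi}

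\subsection{The curvature bound}

Let $\Gamma_2(f):=\frac12L\Gamma(f)-\Gamma(f,Lf)$, where $\Gamma(\cdot,\cdot)$ is the bilinear form associated with $\Gamma$.

\begin{proposition}\label{prop:curv}
Under \eqref{eq:threshold}, $\Gamma_2(f)\ge\kappa\,\Gamma(f)$ on $\cS$ for every smooth $f$, with $\kappa$ given by \eqref{eq:kappa}.
\end{proposition}

\begin{proof}
All the operators in \eqref{eq:L} are tangent to the affine hull of $\cS$. We may therefore extend $f$ so that it is homogeneous of degree zero in each $x_v$. Denote partial derivatives by subscripts. Euler's identity gives
\begin{equation}\label{eq:euler}
\sum_ix_{vi}f_{vi}=0,\qquad\sum_kx_{vk}f_{vi,vk}=-f_{vi},
\end{equation}
so that $\Gamma^v(f,g)=\sum_ix_{vi}f_{vi}g_{vi}$ for every $g$. For an operator $D$, put $\mathcal R(D):=\frac12D\Gamma(f)-\Gamma(f,Df)$. This is linear in $D$, and $\mathcal R(L)=\Gamma_2(f)$.

\emph{Mutation.} For a tangent vector field $D=\sum b_{vi}\partial_{vi}$ the second derivatives of $f$ cancel, and
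\begin{equation}\label{eq:first}
\mathcal R(D)=\sum_v\frac1{N_v}\Big[\frac12\sum_ib_{vi}f_{vi}^2-\sum_ix_{vi}f_{vi}\sum_{w,j}(\partial_{vi}b_{wj})f_{wj}\Big].
\end{equation}
Applying this to $B_v$, and then using $q^v_{ij}\ge q^v_j$ and \eqref{eq:euler}, we get
\begin{equation}\label{eq:mut}
\mathcal R(B_v)=\frac1{2N_v}\sum_{i\ne j}x_{vi}q^v_{ij}(f_{vj}-f_{vi})^2
\ge\frac1{2N_v}\Big[\sum_jq^v_jf_{vj}^2+\theta_v\Gamma^v(f)\Big].
\end{equation}

\emph{Migration.} Put $h_{vi}:=f_{vi}/N_v$. Formula \eqref{eq:first} gives
\[
\mathcal R(M_{vw})=\frac{N_v}2\sum_i\Big[x_{wi}(h_{vi}-h_{wi})^2+x_{vi}h_{vi}^2-x_{wi}h_{wi}^2\Big].
\]
We drop the first term and sum over $v\ne w$, obtaining
\begin{equation}\label{eq:mig}
\sum_{v\ne w}m_{vw}\mathcal R(M_{vw})\ge-\frac12\sum_v\beta_v\frac{\Gamma^v(f)}{N_v}.
\end{equation}

\emph{Resampling.} Let $a^v_{ij}:=x_{vi}(\delta_{ij}-x_{vj})$, a positive semidefinite matrix. For $w\ne v$,
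\[
\tfrac12A_v\Gamma^w(f)-\Gamma^w(f,A_vf)=\sum_{i,j,k,l}a^w_{ij}a^v_{kl}f_{wi,vk}f_{wj,vl}\ge0 .
\]
For the term $w=v$ we omit the index $v$. On functions homogeneous of degree $d$, the operator $A$ acts as $\sum_kx_k\partial_k^2-d(d-1)$. Since $f$ has degree $0$ and $G:=\sum_ix_if_i^2$ has degree $-1$,
\[
\tfrac12AG-\sum_ix_if_i\,\partial_i(Af)=\sum_{i,k}x_ix_kf_{ik}^2+\sum_ix_if_if_{ii}-G
=\|S\|_{\mathrm{HS}}^2-\frac14\sum_if_i^2-G,
\]
where $S_{ik}:=\sqrt{x_ix_k}\,f_{ik}+\frac12\delta_{ik}f_i$. Let $e$ be the unit vector $(\sqrt{x_i})_i$. By \eqref{eq:euler}, $(Se)_i=-\frac12\sqrt{x_i}f_i$, and this vector is orthogonal to $e$. As $S$ is symmetric, $\|S\|^2_{\mathrm{HS}}\ge2|Se|^2=G/2$. Hence
\begin{equation}\label{eq:res}
\frac1{N_v}\mathcal R(A_v)\ge-\frac1{N_v^2}\Big[\frac14\sum_jf_{vj}^2+\frac12\Gamma^v(f)\Big].
\end{equation}

Adding \eqref{eq:mut}, \eqref{eq:mig} and \eqref{eq:res} yields
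\[
\Gamma_2(f)\ge\sum_{v,j}\frac{2N_vq^v_j-1}{4N_v^2}f_{vj}^2+\frac12\sum_v\Big(\theta_v-\frac1{N_v}-\beta_v\Big)\frac{\Gamma^v(f)}{N_v}.
\]
The first sum is nonnegative by \eqref{eq:threshold}.
\end{proof}

\begin{remark}[The threshold is necessary for a curvature bound]\label{rem:sharp}
Suppose that $N_vq^v_{ij}<\frac12$. Give every colony frequency $s$ of type $j$ and $1-s$ of type $i$. Take $f=\varphi(x_{vj})$ with $\varphi'(s)=1$ and $s\varphi''(s)=-\frac12$. As $s\to0$ we have $\Gamma(f)\to0$ at this point, while $\Gamma_2(f)\to(2N_vq^v_{ij}-1)/(4N_v^2)<0$. So $\Gamma_2\ge\kappa\Gamma$ fails for every real $\kappa$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:lsi}}

We use the interpolation argument of Bakry and \'Emery \cite{BE,BGL}, written out to show that it needs neither reversibility nor boundary conditions. Let $f$ be a polynomial that is positive on $\cS$. Then $u_s:=P_{t-s}f$ is also a positive polynomial, so $\log u_s$ is smooth on $\cS$. The chain rule gives
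\[
(\partial_s+L)(u_s\log u_s)=\frac{\Gamma(u_s)}{u_s},\qquad
(\partial_s+L)\frac{\Gamma(u_s)}{u_s}=2u_s\Gamma_2(\log u_s)\ge2\kappa\frac{\Gamma(u_s)}{u_s},
\]
where the inequality is Proposition \ref{prop:curv}. By \eqref{eq:interp} and Gr\"onwall's lemma,
\begin{equation}\label{eq:fisher}
P_s\Big(\frac{\Gamma(u_s)}{u_s}\Big)\le\e^{-2\kappa(t-s)}P_t\Big(\frac{\Gamma(f)}f\Big),\qquad0\le s\le t .
\end{equation}
Taking $s=0$ shows that $\|\Gamma(P_tf)\|_\infty\to0$. Adding a constant to $f$ does not change $\Gamma(P_tf)$, so Lemma \ref{lem:osc} applies. Integrating \eqref{eq:fisher} in $s$ gives
\[
P_t(f\log f)-P_tf\log P_tf\le\frac{1}{2\kappa}P_t\Big(\frac{\Gamma(f)}f\Big).
\]
Let $t\to\infty$, replace $f$ by $f^2+\eta$, and let $\eta\downarrow0$. This proves \eqref{eq:lsi} for polynomials, and hence for smooth functions.

For the entropy, let $g$ be a polynomial and put $a:=\e^{2\kappa t}$, $u:=P_tg$ and $\Lambda(t):=a^{-1}\log\nu(\e^{au})$. Stationarity gives $\nu(\e^{au}Lu)=-a\,\nu(\e^{au}\Gamma(u))$. Therefore
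\[
\nu(\e^{au})\Lambda'(t)=\frac{2\kappa}a\Ent_\nu(\e^{au})-a\,\nu(\e^{au}\Gamma(u))\le0,
\]
by \eqref{eq:lsi} applied to $\e^{au/2}$. The variational formula for relative entropy now yields
\[
\mu P_t(g)=\mu(u)\le a^{-1}H(\mu\,|\,\nu)+\Lambda(t)\le\e^{-2\kappa t}H(\mu\,|\,\nu)+\log\nu(\e^g).
\]
Subtract $\log\nu(\e^g)$ and take the supremum over polynomials $g$, which are dense in $C(\cS)$. \qed

\section{Convergence to equilibrium at small mutation rates}\label{sec:small}

In this section migration is conservative and $\theta>0$.

\subsection{A reverse Poincar\'e inequality}

A sample taken at time $t$ depends on the initial frequencies only through the types of its ancestors. The next proof turns this into a bound on Fisher information.

\begin{proposition}\label{prop:reverse}
For every polynomial $f$ and every $t\ge1/\theta$,
\begin{equation}\label{eq:reverse}
\Gamma(P_tf)\le\frac{C\theta}2\,\e^{-\theta t}\big[P_tf^2-(P_tf)^2\big].
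\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: duality.} We recall the duality with the structured coalescent \cite{Shiga,Notohara}. For $\mathbf v\in V^n$ and $\varphi:[K]^n\to\mathbb R$, let
\[
F_{\mathbf v,\varphi}(x):=\sum_{i_1,\dots,i_n}\varphi(i_1,\dots,i_n)\prod_{r=1}^nx_{v_ri_r}.
\]
Differentiating shows that $LF_{\mathbf v,\varphi}$ is the sum of the terms $\text{rate}\times(F_{\mathbf v',\varphi'}-F_{\mathbf v,\varphi})$ over the following moves of the $n$ lineages.
\begin{itemize}
\item Each unordered pair of lineages in a colony $v$ merges at rate $2/N_v$. The two corresponding arguments of $\varphi$ are identified.
\item A lineage at $v$ moves to $w$ at rate $m_{vw}$.
\item For each $j$, a lineage at $v$ is removed at rate $q^v_j$, and its argument is set to $j$.
\item For each $i\ne j$, at rate $q^v_{ij}-q^v_j$, the argument of a lineage at $v$ is composed with the map that sends $i$ to $j$ and fixes the other types.
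\end{itemize}
These moves define a finite Markov chain $(\mathbf v_t,\Phi_t)$, with $\mathbf v_t\in V^{n_t}$ and $\Phi_t:[K]^{n_t}\to[K]^n$. Its law depends on neither $x$ nor $\varphi$. Exponentiating in $\cP_n$ gives
\[
P_tF_{\mathbf v,\varphi}(x)=\E\,F_{\mathbf v_t,\varphi\circ\Phi_t}(x)=\E_x\,\varphi(\Phi_t(\xi)).
\]
Here, given the chain, the types $\xi_r$ are independent and $\xi_r$ has law $x_{v_{t,r}}$.

\emph{Step 2: the score.} Let $n_v(t)$ be the number of lineages in $v$, and put $u_v(t):=\E\,n_v(t)/N_v$ and $U:=\max_vu_v$. For $x$ interior and $z$ tangent,
\[
\partial_zP_tF_{\mathbf v,\varphi}(x)=\E_x\big[\varphi(\Phi_t(\xi))\,Z\big],\qquad Z:=\sum_{r=1}^{n_t}\frac{z_{v_{t,r}\xi_r}}{x_{v_{t,r}\xi_r}} .
\]
Given the chain, the summands of $Z$ are independent and centred. Hence $\E_xZ=0$ and
\[
\E_xZ^2=\sum_v\E\,n_v(t)\sum_i\frac{z_{vi}^2}{x_{vi}}\le U(t)|z|_x^2 .
\]
By the Cauchy--Schwarz inequality, \eqref{eq:dual} and continuity, on all of $\cS$,
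\begin{equation}\label{eq:CR}
\Gamma(P_tF_{\mathbf v,\varphi})\le U(t)\big[P_tF_{\mathbf v,\varphi^2}-(P_tF_{\mathbf v,\varphi})^2\big].
\end{equation}

\emph{Step 3: counting ancestors.} Since migration is conservative,
\[
u_v'=\sum_{w\ne v}\frac{N_wm_{wv}}{N_v}(u_w-u_v)-\theta_vu_v-\frac{\E[n_v(n_v-1)]}{N_v^2}.
\]
At a colony where the maximum $U$ is attained, the sum is nonpositive. Also, $\E[n_v(n_v-1)]$ is nonnegative and at least $(\E n_v)^2-\E n_v$. So the Lipschitz function $U$ satisfies, almost everywhere,
\[
U'\le-\theta U\qquad\text{and}\qquad U'\le-U(U-1/N_*).
\]
The second inequality shows that $Y:=U-1/N_*$ satisfies $Y'\le-Y^2$ while it is positive, so $Y(s)\le1/s$. We use this at $s=1/\theta$ and the first inequality afterwards. For $t\ge1/\theta$ and every initial configuration $\mathbf v$, this gives
\[
U(t)\le\Big(\theta+\frac1{N_*}\Big)\e^{1-\theta t}=\frac{C\theta}2\e^{-\theta t}.
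\]

\emph{Step 4: large samples.} Let $f\in\cP_d$. Place $\ell$ lineages in every colony, and let $\varphi$ be $f$ evaluated at their empirical type frequencies. Then $F_{\mathbf v,\varphi}$ and $F_{\mathbf v,\varphi^2}$ are the Bernstein polynomials of $f$ and $f^2$. They belong to $\cP_d$ and $\cP_{2d}$, and converge to $f$ and $f^2$ as $\ell\to\infty$. These spaces are finite-dimensional and invariant under $P_t$, so the derivatives converge too. Passing to the limit in \eqref{eq:CR} proves \eqref{eq:reverse}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:var}}

Proposition \ref{prop:reverse} and Lemma \ref{lem:osc} give uniqueness of $\nu$ and convergence to it. Let $f$ be a polynomial and $t\ge1/\theta$. By Jensen's inequality, for $0\le s\le r$,
\[
P_{r-s}\big[P_{t+s}f^2-(P_{t+s}f)^2\big]\le P_{r+t}f^2-(P_{r+t}f)^2 .
\]
Apply \eqref{eq:varid} to $P_tf$, and insert \eqref{eq:reverse} and this inequality. We obtain
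\begin{equation}\label{eq:local}
\Var_{\delta_xP_r}(P_tf)\le C\e^{-\theta t}\Var_{\delta_xP_{r+t}}(f),\qquad r\ge0 .
\end{equation}
For $t<1/\theta$ we have $C\e^{-\theta t}\ge1$, and \eqref{eq:local} follows from Jensen's inequality alone. Let $r\to\infty$, and use the density of polynomials in $L^2(\nu)$. \qed

\subsection{Proof of Theorem \ref{thm:cutoff}}

The use of local variance bounds to prove cutoff goes back to work of Salez and of Pedrotti and Salez on non-negatively curved processes \cite{Salez,PS}. Here \eqref{eq:local} takes the place of curvature.

Let $s:=\theta^{-1}\log(2C/\varepsilon^3)$ and suppose that $d_x(t+s)>\varepsilon$. Then there is a polynomial $f$ with values in $[0,1]$ such that $P_{t+s}f(x)-\nu(f)>\varepsilon$. The means of $h:=P_sf$ under $\delta_xP_t$ and $\nu$ thus differ by more than $\varepsilon$. By \eqref{eq:local} and Theorem \ref{thm:var}, both variances are at most $C\e^{-\theta s}/4=\varepsilon^3/8$. Apply Chebyshev's inequality to the event that $h$ exceeds the midpoint of the two means. It gives $d_x(t)>1-\varepsilon$. Equivalently, $d_x(t)\le1-\varepsilon$ implies $d_x(t+s)\le\varepsilon$, which proves \eqref{eq:window}.

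The upper bound in \eqref{eq:order} follows from Lemma \ref{lem:osc} and \eqref{eq:reverse}, applied to polynomials with values in $[0,1]$.

For the lower bound we use Wilson's method \cite{Wilson}. Let $Q\varphi=\lambda\varphi$ with $\operatorname{Re}\lambda=-\rho$ and $\max_i|\varphi_i|=|\varphi_k|=1$. Put $F(x):=\sum_{v,i}N_vx_{vi}\varphi_i$. Conservative migration annihilates $F$, so $LF=\lambda F$ and $\nu(F)=0$. Moreover $\Gamma(\operatorname{Re}F)+\Gamma(\operatorname{Im}F)\le|N|$. By \eqref{eq:varid}, the variance of $F$ is at most $|N|/\rho$ under every $\delta_xP_t$, and hence under $\nu$. If all individuals initially have type $k$, then $|P_tF(x)|=|N|\e^{-\rho t}$. Chebyshev's inequality for the event $\{|F|\ge|N|\e^{-\rho t}/2\}$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

Type $2$ arises only from type $1$. We show that the states in which type $2$ is present and type $1$ is nearly extinct form a bottleneck for the Dirichlet form.

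Write $a:=x_1$, $b:=x_2$ and $s:=a+b$, and let $\E$ and $\mathbb P$ refer to $\nu_\varepsilon$. We have
\[
La=\varepsilon(1-a)-2a,\qquad Lb=a-(1+\varepsilon)b,\qquad Ls=\varepsilon(1-s)-s,
\]
as well as $\Gamma(a,s)=a(1-s)$ and $\Gamma(b,s)=b(1-s)$. Each of $a$ and $s$ is a two-allele Wright--Fisher diffusion, so $a\sim\mathrm{Beta}(\varepsilon,2)$ and $s\sim\mathrm{Beta}(\varepsilon,1)$. Explicitly,
\begin{equation}\label{eq:beta}
\mathbb P(s\le y)=y^\varepsilon,\qquad\mathbb P(a\le y)=y^\varepsilon+\varepsilon y^\varepsilon(1-y).
\end{equation}

\begin{lemma}\label{lem:b}
As measures on $(0,\frac12)$, \ $\E[b\,;\,s\in\mathrm dy]\le2\varepsilon\,y\log(\e/y)\dd y$.
\end{lemma}

\begin{proof}
Let $h\ge0$ be smooth with compact support in $(0,\frac12)$, and set $W(y):=\int h(w)\min(1,w/y)\dd w$. Then $W$ is smooth on $[0,1]$, $yW''+2W'=-h$, and $0\le-yW'\le W$. Hence
\[
L\big(bW(s)\big)=b\big[-(1-s)h+\varepsilon(1-s)W'-sW'-(1+\varepsilon)W\big]+aW\le-\tfrac12b\,h(s)+sW(s).
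\]
The left side has mean zero. By \eqref{eq:beta},
\[
\E[b\,h(s)]\le2\varepsilon\int_0^1W(y)\dd y=2\varepsilon\int h(w)\,w\log(\e/w)\dd w .\qedhere
\]
\end{proof}

\emph{The test function.} Fix $\delta_0\in(0,\frac14)$ with $10\int_0^{\delta_0}\log(\e/y)\dd y\le\frac14$, and let $\tau>0$. The function $1/(y\log(\e/y))$ is not integrable at $0$. So there are $\delta\in(0,\delta_0)$ and a smooth $g:[0,1]\to[0,1]$ with
\[
g=0\text{ on }[0,\delta],\qquad g=1\text{ on }[\delta_0,1],\qquad\int g'(y)^2\,y\log(\e/y)\dd y\le\tau .
\]
Put $G:=g^2$. There is a constant $C_g$, independent of $\varepsilon\le1$, such that $|L(G(s))|+2|G'(s)|\le C_g\mathbf 1_{\{s\ge\delta\}}$. Choose $\tau'>0$ with $4\tau'C_g\log(1/\delta)\le\tau$. Since $1/y$ is not integrable at $0$, there are $\eta\in(0,\delta/2)$ and a smooth $\varphi:[0,1]\to[0,1]$ with
\[
\varphi=1\text{ on }[0,\eta],\qquad\varphi=0\text{ on }[\delta/2,1],\qquad\int y\,\varphi'(y)^2\dd y\le\tau' .
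\]
We take $f:=g(s)\varphi(a)$, which does not depend on $\varepsilon$.

\emph{The variance.} By \eqref{eq:beta},
\[
\mathbb P(a\le\eta<s)=\varepsilon\eta^\varepsilon(1-\eta),\qquad\mathbb P(\eta<s<5\eta/4)\le\varepsilon/4 .
\]
If $a\le\eta$ and $s\ge5\eta/4$, then $b\ge s/5$. Lemma \ref{lem:b} and the choice of $\delta_0$ therefore give
\[
\mathbb P(a\le\eta,\ 5\eta/4\le s\le\delta_0)\le5\,\E[b/s\,;\,s\le\delta_0]\le\varepsilon/4 .
\]
Now $f=1$ on $\{a\le\eta,\ s>\delta_0\}$, while $\E f\le\mathbb P(s\ge\delta)\le\varepsilon\log(1/\delta)$. Since $\eta\le\frac18$, we conclude that
\begin{equation}\label{eq:varlow}
\liminf_{\varepsilon\to0}\ \varepsilon^{-1}\Var_{\nu_\varepsilon}(f)\ge\tfrac38 .
\end{equation}

\emph{The energy.} We have $\Gamma(f)\le2s\,g'(s)^2\varphi(a)^2+2a\,\varphi'(a)^2G(s)$. Where the first term is nonzero, $a\le\delta/2\le s/2$, so $s\le2b$. By Lemma \ref{lem:b}, its mean is at most $8\varepsilon\tau$.

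For the second term, let $\psi(y):=\int_y^1(z-y)\varphi'(z)^2\dd z$ and $D:=\int_0^1\varphi'^2$. Then
\[
\psi''=\varphi'^2,\qquad0\le\psi\le\tau',\qquad0\le-\psi'\le D,\qquad-y\psi'(y)\le\tau' .
\]
Consequently,
\begin{align*}
L\big(\psi(a)G(s)\big)&=G\big[a(1-a)\varphi'^2+(\varepsilon(1-a)-2a)\psi'\big]+\psi\,L(G(s))+2a(1-s)\psi'G'\\
&\ge\tfrac12a\,\varphi'^2G-(\varepsilon D+\tau'C_g)\mathbf 1_{\{s\ge\delta\}} .
\end{align*}
Taking means gives $\E[2a\varphi'^2G]\le4(\varepsilon D+\tau'C_g)\,\varepsilon\log(1/\delta)$. Thus
\[
\limsup_{\varepsilon\to0}\ \varepsilon^{-1}\E\,\Gamma(f)\le9\tau .
\]
Together with \eqref{eq:varlow}, this bounds the upper limit of the infimum in Theorem \ref{thm:counter} by $24\tau$. Since $\tau$ was arbitrary, the theorem follows. \qed

\end{document}
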